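\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\LL{\mathbb L}
\def\cO{\mathcal O}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\ra{\rightarrow}
\def\op{\oplus}
\def\ot{\otimes}
\def\we{\wedge}
\def\lf{\mathrm{lf}}
\def\cExt{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Theta divisors and Fano threefolds of genus 8]
{Second order theta divisors and vector bundles on Fano threefolds of genus 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth complex prime Fano threefold of genus 8, and let $M_X(2;1,d)$ be the moduli space of semistable rank two sheaves on $X$ with $c_1=1$, $c_2=d$, $c_3=0$. For $d=6$ this is known to be the Fano surface of conics. We prove that for $d=7$ it is the blow-up of a second order theta divisor of the intermediate Jacobian along two disjoint copies of the Fano surface, and that it determines $X$. No later space is irreducible. For $X$ general, the open subset of vector bundles is irreducible exactly when $5\le d\le 9$.
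\end{abstract}

\maketitle

\section{Introduction}

The second Chern class sends every moduli space of sheaves on a Fano threefold to the intermediate Jacobian, and for small Chern numbers this Abel--Jacobi map often gives a model of the moduli space. On a cubic threefold $Y$, Markushevich, Tikhomirov and Iliev showed that $M_Y(2;0,2)$ is birational to $J(Y)$ \cite{MT1,IMa1}. Druel then identified it with the blow-up of $J(Y)$ along the Fano surface of lines $F(Y)$, see \cite{D,Be}. Moduli of bundles also parameterize the theta divisor of the quartic double solid \cite{MT2}, and the singular locus of the theta divisor of a Fano threefold of genus 7 \cite{IMa2}.

\smallskip
Let $X$ be a prime Fano threefold of genus 8. The space $M_d=M_X(2;1,d)$ is empty for $d<5$, and $M_5$ is a point, given by Mukai's embedding of $X$ in $G(2,6)$. Iliev and Manivel proved that for $X$ general the Abel--Jacobi map identifies $M_6$ with the Fano surface $F(X)$ of conics \cite{IM}. Liu and Zhang recovered the isomorphism $M_6\simeq F(X)$ from Bridgeland stability, with no generality assumption \cite{LZ}. This surface depends only on the orthogonal cubic threefold $Y$ of $X$, which is shared by a five-dimensional family of threefolds $X$.

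For $d\ge 7$, the results we know of concern the existence of one good component, of dimension $2d-10$. They are due to Brambilla and Faenzi \cite{BF1,BF2} and to Ciliberto, Flamini and Knutsen \cite{CFK}. In genus 7 and 9 more is known, because the derived category of the threefold contains that of a curve \cite{BF1,BF3}.

\smallskip
In this paper we describe the whole of $M_7$ for {\it every} smooth $X$, and we find where such descriptions must stop. Our main result (Theorem \ref{main}) is that $M_7$ is the blow-up of a divisor of class $2\Theta$ in $J(X)$ along two disjoint copies of the Fano surface, along which this divisor is double. It is a normal fourfold of general type, and we say exactly when it is smooth. Unlike $M_6$, it determines $X$ (Corollary \ref{torelli}).

This completes the list of the irreducible spaces $M_d$, since $M_d$ is reducible for all $d\ge 8$ (Theorem \ref{range}). The open subset of vector bundles behaves well a little longer. It has pure dimension $2d-10$ for $5\le d\le 13$, it is irreducible for $5\le d\le 9$, and it is disconnected for all $d\ge 10$. Its irreducibility for $d=8,9$ is proved only for $X$ general, and we do not know whether this assumption can be removed. The other two assertions hold for every smooth $X$.

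\smallskip
Two constructions are combined in the proof of the main result. The first one projects a sheaf of $M_7$ to the Kuznetsov component of $X$, as is done in \cite{BF1,BF3} in other genera. Through Kuznetsov's equivalence \cite{Ku} we obtain a map to Druel's space $M_Y(2;0,2)$, which is an embedding away from one copy of the Fano surface. The second one takes the dual of the syzygies of a sheaf. This is an involution of $M_7$, analogous to O'Grady's involutions for K3 surfaces \cite{OG}, and it covers a reflection of $J(X)$. A computation on the Palatini quartic shows that the reflection moves the Fano surface off itself. So the first construction and its mirror image together describe all of $M_7$. For larger $d$ we use Tyurin's observation \cite{Ty} that restriction to a K3 section is Lagrangian, and the Atiyah--Rees invariant.

\section{Preliminaries I : The threefold and its orthogonal cubic}

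\subsection{Lines, conics and hyperplane sections}
From now on $X$ is a smooth complex prime Fano threefold of genus 8, with hyperplane class $H=-K_X$. It is general only when we say so. By Gushel' and Mukai \cite{Mu2}, $X=G\cap\PP(A^\perp)$, where $G=G(2,V)$, $\dim V=6$, and $A\subset\we^2V^*$ has dimension five. We write $U$ for the tautological subbundle on $G$ and on $X$. Every surface in $X$ has degree at least $14$.

The Pfaffian cuts out a smooth cubic threefold $Y\subset\PP(A)$, with hyperplane class $h$. The kernels of the forms $y\in Y$ make up a rank two bundle $\cE(-1)$, where $\cE$ is stable with $c_1=0$ and $c_2=2$. The pair $(Y,\cE)$ determines $X$ \cite[\S 2]{Ku}.

We use the following facts from \cite[\S 4.2]{IP} and \cite{KPS}. The lines of $X$ form a curve, and finitely many of them pass through any point. The normal bundle of a line $L$ is $\cO\op\cO(-1)$ or $\cO(1)\op\cO(-2)$. In the second case we call $L$ {\it special}; it then supports a double conic $q$, with $0\ra\cO_L(-1)\ra\cO_q\ra\cO_L\ra 0$. A general $X$ has no special line. The Hilbert scheme $F(X)$ of conics is isomorphic to $F(Y)$ \cite[B.6.1]{KPS}. In particular it is a smooth irreducible surface, and $H^1(N_q)=0$ for every conic $q$. A general conic has trivial normal bundle, so it misses any given subset of dimension at most one.

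If $C\subset X$ is a reduced connected curve other than a line, then
\begin{equation}\label{noU}
H^0(U|_C)=0.
\end{equation}
Otherwise $C$ would lie in a linear space $X\cap\PP(v\we V)$. Hence $U^*|_q=\theta_q^{\op 2}$ on a smooth conic $q$, where $\theta_q$ denotes the line bundle of degree one.

\begin{lemma}\label{nonnormal}
If a hyperplane section of $X$ is singular along an integral curve, this curve is a line or a conic.
\end{lemma}

\begin{proof}
Write the section as $G\cap\PP(A'^\perp)$, with $A\subset A'$ and $\dim A'=6$. At a singular point $x$, some non zero $\omega\in A'$ satisfies $U_x\subset\ker\omega$. The differential of the Pfaffian at $\omega$ is $\omega\we\omega\in\we^4V^*\simeq\we^2V$, and it lies in $\we^2U_x\subset A'^\perp$. So $[\omega]$ is a singular point of the Pfaffian cubic of $\PP(A')$. There are finitely many such points, since the hyperplane section $Y$ of this cubic is smooth. Our curve therefore lies in $X\cap G(2,\ker\omega)$ for a single $\omega$, which must have rank two. This is a linear section of a quadric, and it contains no surface.
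\end{proof}

\subsection{Lines and sheaves on the cubic}\label{cubic}
On $X$ and on $Y$, the Abel--Jacobi map identifies the classes of degree zero in $CH^2$ with the points of the intermediate Jacobian \cite{BS}. We denote by $J^d(X)$ and $J^d(Y)$ the torsors of classes of degree $d$.

By \cite{CG}, the map $F(Y)\ra J^1(Y)$ is an embedding and is the Albanese map. The holomorphic two-forms of $J(Y)$ define the Pl\"ucker embedding of $F(Y)$. Hence no reflection $z\mapsto c-z$, and no non trivial translation, preserves $F(Y)$. The class of $F(Y)$ is $\Theta^3/3!$, so $F(Y)$ meets every divisor. Finally, by the tangent bundle theorem, every isomorphism $F(Y)\simeq F(Y')$ comes from an isomorphism $Y\simeq Y'$.

Druel's theorem \cite{D,Be} states the following.

\smallskip
{\it The space $N=M_Y(2;0,2)$ is smooth, and $\pi=c_2:N\ra J^2(Y)$ is the blow-up of the surface $h^2-F(Y)$. The strictly semistable sheaves are the extensions of two ideal sheaves of lines. The vector bundles form the preimage of the complement of $F(Y)+F(Y)$.}

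\subsection{Two disjoint Fano surfaces}
Set
$$J=J^7(X),\qquad \tau(z)=H^2-z,\qquad \Sigma=\{c_2(U)+[q]\ :\ q\in F(X)\}\subset J.$$

\begin{proposition}\label{disjoint}
There is an isomorphism $J\simeq J^1(Y)$ which takes $\Sigma$ to $F(Y)$, and $\tau$ to the reflection $z\mapsto c_2(\cE)-z$. In particular $\Sigma\cap\tau\Sigma=\emptyset$.
\end{proposition}

\begin{proof}
Let $p:P\ra Y$ be the $\PP^1$-bundle of pairs $(y,[v])$ with $v\in\ker y$, and let $e$ be the hyperplane class of $\PP(V)$. Then $p_*e^2=2h$, and
$$s:=p_*e^3=3h^2-c_2(\cE).$$
Both $P$ and $\PP(U)$ map onto the Palatini quartic $W\subset\PP(V)$. Both maps are isomorphisms outside a curve of $W$, over which their fibers are lines \cite[\S 2]{Ku}. So the incidence variety $Z\subset X\times P$ defined by $v\in U_x$ has dimension four. Define $\rho:CH^2(X)\ra CH^2(Y)$ by pulling back to $Z$, intersecting with $e$, and pushing forward to $Y$.

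Consider the $\PP^4$-bundle $\PP(V/\cO(-e))$ over $P$, which parameterizes the two-dimensional subspaces of $V$ containing $v$. Let $t$ be its relative hyperplane class, so that $H=e+t$ and $c_2(U)=et$. The push-forward of $t^i$ to $P$ is $1$ for $i=4$, $-e$ for $i=5$, and zero otherwise. In this bundle, $Z$ is the zero scheme of a section of $(A/\cO(-h))^*\ot\cO(H)$. Its class is thus $H^4-hH^3+h^2H^2-h^3H$. Since $H^2-2c_2(U)=e^2+t^2$, we find
\begin{equation}\label{rho1}
\rho(H^2-2c_2(U))=p_*(3e^3-2he^2+h^2e)=2s-c_2(\cE).
\end{equation}

Suppose now that $X$ is general. Let $\ell\subset Y$ be a general line and $q_\ell\subset X$ the corresponding conic. By \cite[\S 4.3]{IM}, the lines of $\PP(V)$ parameterized by $\ell$ and by $q_\ell$ sweep out two quadric surfaces, whose union is a section of $W$ by a $\PP^3$. Cut this union by a general hyperplane. We get a plane section of $W$ made of two conics and missing the singular curve of $W$. The first conic projects isomorphically to $\ell$, and the second one computes $\rho(q_\ell)$. Hence
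\begin{equation}\label{rho2}
\rho(q_\ell)=s-\ell .
\end{equation}
The Albanese map of $F(Y)$ therefore factors through $\rho:J(X)\ra J(Y)$. As both Jacobians have dimension five, $\rho$ is an isomorphism.

The Jacobians and the Fano surfaces vary in smooth proper families with $X$. By specialization, $\rho$ is an isomorphism for every smooth $X$, and it takes the set of classes of conics onto $s-F(Y)$. By (\ref{rho1}) and (\ref{rho2}), the map $z\mapsto s-\rho(z-c_2(U))$ has the required properties. The last assertion holds because $\cE$ is locally free, so that $c_2(\cE)\notin F(Y)+F(Y)$.
\end{proof}

\section{Preliminaries II : The Kuznetsov component}\label{kuz}

Let $\cK\subset D^b(X)$ be the right orthogonal of the exceptional pair $(U^*,\cO_X(1))$, and let $\cK_Y\subset D^b(Y)$ be that of $(\cO_Y,\cO_Y(1))$. We need the following results.

\smallskip
{\bf (i)} {\it There is a Fourier--Mukai equivalence $\Phi:\cK\ra\cK_Y$} \cite{Ku}.

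\smallskip
{\bf (ii)} {\it The numerical Grothendieck group of $\cK_Y$, with the norm $-\chi(x,x)$, is $\ZZ^2$ with the form $m^2+mn+n^2$. The Serre functor permutes transitively the six classes of norm one, among which is the class $[I_\ell]$ of the ideal sheaf of a line} \cite{Ku,PY}.

\smallskip
{\bf (iii)} {\it For the stability condition on $\cK_Y$ constructed in \cite{BLMS}, semistable objects with phases $\phi(B)\ge\phi(B')$ satisfy $\Ext^i(B',B)=0$ for $i\ge 2$. If $K$ has Harder--Narasimhan factors $B_j$, then $\ext^1(K,K)\ge\sum\ext^1(B_j,B_j)$} \cite[\S 5]{PY}.

\smallskip
{\bf (iv)} {\it Up to even shifts, the semistable objects of class $[I_\ell]$ are the ideal sheaves of lines \cite{PY}, and those of class $2[I_\ell]$ are the semistable sheaves parameterized by $N$} \cite{Q}; see also \cite{LMS,LZ}.

\smallskip
The argument for the next lemma comes from \cite{PY,LZ}.

\begin{lemma}\label{criterion}
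Let $K\in\cK_Y$ have class $n[I_\ell]$, with $n=1$ or $2$. Suppose that $\End(K)=\CC$ and $\Ext^i(K,K)=0$ for $i\ne 0,1$. Then $K$ is an even shift of a semistable sheaf.
\end{lemma}

\begin{proof}
We have $\ext^1(K,K)=n^2+1\le 5$, and a semistable factor of norm $m$ contributes at least $m+1$. No class has norm two. So if $K$ is unstable, then $n=2$ and there are two factors, of norm one, hence both of class $[I_\ell]$. Their phases differ by a positive even integer. By (iii), $K$ is their direct sum, a contradiction. Now apply (iv).
\end{proof}

On $X$ and on $Y$, the map $c_2$ identifies the numerically trivial classes of the Grothendieck group with the points of the intermediate Jacobian. These classes belong to the Kuznetsov component. So $\Phi$ induces an isomorphism $J(X)\simeq J(Y)$, which is algebraic because $\Phi$ has a kernel. For objects $K$ of a fixed numerical class, it matches $c_2(K)$ with $c_2(\Phi K)$ up to a fixed translation. We shall not need to compare it with $\rho$.

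\section{Sheaves with small second Chern class}

For torsion free sheaves with $c_1=1$, semistability and slope stability agree. If $E$ has rank two, $c_1=1$ and $c_2=d$, Riemann--Roch gives
$$\chi(E(-1))=c_3/2,\qquad \chi(E)=11-d+c_3/2,\qquad \chi(E,E)=11-2d.$$
For $E\in M_d$ and $E'\in M_{d'}$ we have $\chi(E,E')=11-d-d'$, and $\Ext^3(E,E')=0$ by stability. Thus $M_d$ has dimension at least $2d-10$ at each point, and it is a local complete intersection where equality holds. It carries a universal sheaf; see \cite[\S\S 4.5, 4.6]{HL}. Recall also that $M_5=\{U^*\}$ \cite{Mu2,BF2}.

\subsection{Restriction to K3 surfaces}
The letter $S$ will denote a smooth hyperplane section with Picard group $\ZZ H$. A very general section has this property. By Mukai \cite{Mu1}, a stable sheaf of rank $r$ on $S$ with first Chern class $cH$ satisfies
\begin{equation}\label{mukai}
r(r+\ch_2)\le 7c^2+1.
\end{equation}

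\begin{lemma}\label{restrict}
Let $E$ be a stable rank two sheaf on $X$ with $c_1=1$ and $c_2=d\le 13$.
\begin{enumerate}
\item $E^{**}|_S$ is stable for every $S$ as above, and $d\ge 5$.
\item $H^2(E)=0$.
\item If $d\le 7$, then $H^2(E(-1))=0$ and $c_3(E)\le 0$. Moreover $H^1(E|_S)=0$ for $S$ very general.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $E^{**}|_S$ is torsion free. Suppose it has a torsion free rank one quotient with $c_1=-t\le 0$. The kernel of the map from $E^{**}$ to this quotient is slope semistable, with $c_1=0$ and $\ch_2\ge 14+14t-d>0$. This contradicts Bogomolov's inequality. So $E^{**}|_S$ is stable, and (\ref{mukai}) gives $d\ge 5$.

Choose $S$ such that $E_S=E|_S$ is torsion free, hence stable. Consider a non split extension
\begin{equation}\label{ext3}
0\ra\cO_S(-t)\ra E_3\ra E_S\ra 0,\qquad t\ge 0.
\end{equation}
A subsheaf of $E_3$ of rank at most two with $c_1\ge 1$ would embed in $E_S$ with finite colength, and the extension would split. So there is no such subsheaf. For $t=1$, this makes $E_3$ slope semistable with $c_1=0$ and $\ch_2=14-d>0$, which is impossible. For $t=0$ it makes $E_3$ stable, and (\ref{mukai}) gives $d\ge 8$.

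By Serre duality, $H^1(E_S(1))=0$, and $H^1(E_S)=0$ if $d\le 7$. Since $H^2(E_S)=0$, the sheaf $E_S$ is $2$-regular, so $H^1(E_S(t))=0$ for all $t\ge 1$. Whenever this group vanishes, $H^2(E(t-1))$ injects in $H^2(E(t))$. This proves the assertions on $H^2$. Finally $H^0(E(-1))=0$, so $\chi(E(-1))\le 0$ if $d\le 7$.
\end{proof}

\subsection{Non locally free sheaves}
For a line $L\subset X$ there is a surjection $U^*\ra\cO_L$, unique up to a scalar. Its kernel $E_L$ belongs to $M_6$. The analysis below follows that of \cite{D,IM}.

\begin{proposition}\label{class}
Let $E\in M_d$ with $d\le 7$, and let $R=E^{**}/E$.
\begin{enumerate}
\item $E(-1)$ has no cohomology, $h^0(E)=11-d$, and $h^i(E)=0$ for $i>0$.
\item $E^{**}$ is locally free. If $R\ne 0$, then $R$ is $\theta_q$ for a smooth conic $q$, or $\cO_L$ for a line $L$, or an extension of $\cO_{L'}$ by $\cO_L$ for two lines $L,L'$, possibly equal.
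\item If $d\le 6$, then $\Hom(E,\cO_L(-1))=0$ for every line $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemma \ref{restrict}, stability and Riemann--Roch. In (3), the kernel of a non zero map would have $c_2\le 7$ and $c_3>0$, against the same lemma.

A rank two reflexive sheaf has $c_3\ge 0$, with equality only if it is locally free \cite{Ha}. So $E^{**}$ is locally free, and by (1) the sheaf $R(-1)$ has no cohomology. If it is non zero, it is pure of dimension one and has degree at most two. The assertion is clear in degree one, or when the support is a smooth conic.

In the remaining cases there is a sequence
$$0\ra\cO_{L'}(-2-n)\ra R(-1)\ra\cO_L(n)\ra 0,\qquad n\ge -1.$$
We may suppose that $n\ge 0$, and then it does not split. If $L=L'$, the multiplication map $N_L^*(n)\ra\cO_L(-2-n)$ is zero for degree reasons. So $R(-1)$ is a bundle on $L$, necessarily $\cO_L(-1)^{\op 2}$. If $L\ne L'$, the lines meet and $R(-1)$ is a line bundle of bidegree $(n,-1-n)$ on their union. Its subsheaf $\cO_L(n-1)$ has no section, so $n=0$, and the quotient by this subsheaf is $\cO_{L'}(-1)$.
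\end{proof}

\subsection{Syzygies}
For $E\in M_d$ with $d\le 7$, let $\LL_E$ be the evaluation complex $H^0(E)\ot\cO_X\ra E$, placed in degrees $0$ and $1$. Let $P_E$ be the cokernel of the evaluation map, and let $E^\sharp=\LL_E^\vee$ be the derived dual.

\begin{proposition}\label{sharp}
$E^\sharp$ is a stable torsion free sheaf of rank $9-d$ with $c_1=1$, and
$$c_2(E^\sharp)=H^2-c_2(E)\in CH^2(X),\quad \chi(E^\sharp(-1))=0,\quad \cExt^1(E^\sharp,\cO_X)=P_E.$$
For $d=7$, the map $E\mapsto E^\sharp$ is an involution of the scheme $M_7$.
\end{proposition}

\begin{proof}
A torsion free sheaf generically generated by its sections has $c_1\ge 0$, with equality only if its bidual is trivial. Since $h^0(E)\ge 4$, the image of the evaluation map has $c_1\ge 1$. By stability it has rank two, and $\dim P_E\le 1$.

By Proposition \ref{class}, $E$ has homological dimension at most one. The triangle
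\begin{equation}\label{tri}
E^\vee\ra H^0(E)^*\ot\cO_X\ra E^\sharp
\end{equation}
then shows that $E^\sharp$ is a sheaf, generically generated by its sections, with the stated invariants. Its derived dual is $\LL_E$, so $\cExt^1(E^\sharp,\cO_X)=P_E$ and the higher $\cExt$ sheaves vanish. As $P_E$ has codimension at least two, $E^\sharp$ is torsion free. Moreover $\Hom(E^\sharp,\cO_X)=H^0(\LL_E)=0$. Hence every non zero torsion free quotient of $E^\sharp$ has $c_1\ge 1$, which is stability.

By Serre duality $E^\vee$ has no cohomology, so (\ref{tri}) is the evaluation triangle of $E^\sharp$. For $d=7$ this gives $E^{\sharp\sharp}=E$. The construction works in flat families, by Proposition \ref{class}(1).
\end{proof}

We call $E$ {\it obstructed} if $\Ext^2(E,E)\ne 0$.

\begin{proposition}\label{obs}
Let $E\in M_d$ with $d\le 7$.
\begin{enumerate}
\item $\Ext^i(U^*,E)=0$ for $i\ne 1$ if $d\ge 6$. If $E$ is locally free, $\Ext^2(E,U^*)=0$.
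\item If $E$ is locally free, it is obstructed if and only if $d=7$ and $E\simeq E^\sharp$.
\item If $E$ is not locally free, $\Ext^2(E,E)^*=\Hom(P_E,R(-1))=\Hom(E,R(-1))$.
\end{enumerate}
In particular no sheaf of $M_6$ is obstructed.
\end{proposition}

\begin{proof}
Let $E'\in M_{d'}$ with $d'\le 7$. Since $E'(-1)$ has no cohomology,
\begin{equation}\label{dual}
\Ext^2(E',E)^*=\Ext^1(E,E'(-1))=\Hom(\LL_E,E'(-1)).
\end{equation}
If $E'$ is locally free, this is $\Hom(E',E^\sharp)$. Parts (1) and (2) follow by stability.

The cohomology sheaves of $\LL_E$ are $(E^\sharp)^*$ and $P_E$. If $E$ is not locally free, then $\Hom((E^\sharp)^*,E(-1))=0$. Indeed for $d=6$ the slopes forbid a non zero map, and for $d=7$ such a map would be an isomorphism onto $E^{**}(-1)$. So for $E'=E$ the group (\ref{dual}) is $\Ext^1(P_E,E(-1))=\Hom(P_E,R(-1))$. This equals $\Hom(E,R(-1))$ because $R(-1)$ has no section. For $d=6$ it vanishes by Proposition \ref{class}(3).
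\end{proof}

We recover the result of \cite{IM,LZ}, in the form that we need.

\begin{corollary}\label{six}
The equivalence $\Phi$ can be chosen so that it takes the sheaves of $M_6$ to the ideal sheaves of lines, and induces an isomorphism $M_6\simeq F(Y)$. A general $E\in M_6$ is a globally generated bundle, and $E|_q=\theta_q^{\op 2}$ for a general conic $q$.
\end{corollary}

\begin{proof}
For $E\in M_6$ we have $\chi(U^*,E)=0$, so $E\in\cK$. Its class has norm one. Composing $\Phi$ with a power of the Serre functor, we get $\Phi E=I_\ell[2n]$ by Lemma \ref{criterion}. As $\Ext^1(E,E')\ne 0$ for all $E,E'\in M_6$, the integer $n$ does not depend on $E$, and we may take $n=0$. We obtain an injective morphism of smooth projective surfaces $M_6\ra F(Y)$, which must be an isomorphism.

The sheaves $E_L$ form only a curve in $M_6$. The last two properties are open, so it is enough to check them for $E_L$. The second one is clear. For the first one, let $v$ be the common vector of the planes parameterized by $L$. Then $H^0(E_L)=v^\perp\subset V^*$, and the cokernel of $v^\perp\ot\cO_X\ra U^*$ is the structure sheaf of the linear space $X\cap\PP(v\we V)=L$.
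\end{proof}

We fix this choice of $\Phi$.

\section{The moduli space $M_X(2;1,7)$}

\subsection{A map to Druel's space}
For $E\in M_7$, Proposition \ref{obs} gives $\ext^1(U^*,E)=1$. The non split extension
$$0\ra E\ra K_E\ra U^*\ra 0$$
is the image of $E$ by the left adjoint of the inclusion of $\cK$. Its numerical class is twice that of a sheaf of $M_6$. Note that
\begin{equation}\label{KK}
\Ext^i(K_E,K_E)=\Ext^i(E,K_E).
\end{equation}
This group vanishes for $i=3$. It also shows that $K_E$ is simple whenever $\Hom(E,U^*)=0$, that is, whenever $E^{**}\ne U^*$.

\begin{proposition}\label{map}
$\Phi K_E$ is a semistable sheaf on $Y$. If $E$ is the kernel of a surjection $E'\ra\cO_L$ with $E'\in M_6$, then $K_E$ is an extension of $E'$ by $E_L$.
\end{proposition}

\begin{proof}
The projection to $\cK$ kills $U^*$, so it takes $\cO_L$ to $E_L[1]$. This proves the second assertion, and the first one in that case. By Proposition \ref{class}, two cases remain. In both we show that $K=K_E$ is simple and $\Ext^2(K,K)=0$.

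\smallskip
{\it First case: $E$ is locally free.} Then $K$ is simple. If $E$ is not obstructed, we conclude by (\ref{KK}) and Proposition \ref{obs}(1). Otherwise $E\simeq E^\sharp$, so $E$ and $K$ are globally generated, and their syzygy bundles fit in a sequence
$$0\ra E^*\ra\LL_K\ra\LL_{U^*}\ra 0.$$
As in (\ref{dual}), $\Ext^2(E,K)^*=\Hom(\LL_K,E^*)$. By stability $\Hom(\LL_{U^*},E^*)=0$, so a non zero element of $\Hom(\LL_K,E^*)$ would split the sequence. But $K^*$ and $\LL_K$ have no cohomology, whence $\End(\LL_K)=\Ext^1(K,\LL_K)=\End(K)=\CC$. So the sequence does not split.

\smallskip
{\it Second case: $E$ is the kernel of $U^*\ra\theta=\theta_q$.} Then $K$ is the kernel of the evaluation map $U^{*\op 2}\ra\theta$, and $\Ext^i(K,K)=\Ext^{i+1}(\theta,K)$. The groups $\Ext^i(\theta,U^*)$ vanish for $i\ne 2$, so $K$ is simple. Since $H^1(N_q)=0$ and $\det N_q=\cO_q$, we have $\Ext^2(\theta,\theta)=H^0(\cO_q)$. Thus $\Ext^2(K,K)$ is the cokernel of
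$$\Ext^2(\theta,U^{*\op 2})=H^0(U^{*\op 2}|_q\ot\theta^{-1})\ra H^0(\cO_q),$$
which is surjective because $U^*|_q=\theta^{\op 2}$.

\smallskip
By Lemma \ref{criterion}, $\Phi K$ is an even shift of a semistable sheaf. For $E'\in M_6$ we have $\chi(K,E')=\chi(E',K)=-2$, so $\Ext^1(K,E')$ and $\Ext^1(E',K)$ are both non zero. The shift is therefore zero.
\end{proof}

Applying this to the universal sheaf, we get a morphism $f:M_7\ra N$. We use $\Phi$ to identify $J$ with $J^2(Y)$, as in Section \ref{kuz}. Then $\pi:N\ra J$ is the blow-up of a smooth irreducible surface $\Sigma'$, and $a=\pi\circ f$ is the Abel--Jacobi map $E\mapsto c_2(E)$. By Proposition \ref{sharp}, $a(E^\sharp)=\tau a(E)$.

\subsection{The embedding}
Let $M'=a^{-1}(J\setminus\Sigma)$. By Proposition \ref{disjoint}, the open set $M'$ and its image by the involution cover $M_7$. Let $M''\subset M'$ be the open subset where $\Hom(E,U^*)=0$.

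\begin{lemma}\label{inj}
The map $f$ is injective on $M'$ and unramified on $M''$. Moreover $\dim(M'\setminus M'')\le 2$.
\end{lemma}

\begin{proof}
Let $E\in M'\setminus M''$. Then $E$ is the kernel of a surjection $E_{L'}\ra\cO_L$, and $f(E)$ is the class of $\Phi(E_L\op E_{L'})$. Since $L+L'$ is not the cycle of a conic, the two lines are either disjoint, or equal and not special. In the first case $E$ is the kernel of $U^*\ra\cO_L\op\cO_{L'}$. In the second case $\Hom(E_L,\cO_L)=H^0(N_L)=\CC$. So $E$ is determined by the cycle $L+L'$.

Let $E\in M''$. Then $K=K_E$ is simple and $\Hom(K,U^*)=\CC$, so $K$ determines $E$. If $\Phi K$ is stable, $f(E)$ determines $K$. Otherwise there is a non split sequence $0\ra E_1\ra K\ra E_2\ra 0$ with $E_1,E_2\in M_6$. The surjection $K\ra U^*$ cannot factor through $E_2$. Hence $\Hom(E_1,U^*)\ne 0$ and $\Hom(E_2,U^*)=0$, which means that $E_2$ is locally free and $E_1$ is not. So $f(E)$ is not one of the points found above, and it determines the ordered pair $(E_1,E_2)$. Since $\ext^1(E_2,E_1)=1$, it determines $K$.

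For $E\in M''$, the map $\Ext^1(E,E)\ra\Ext^1(E,K)=\Ext^1(K,K)$ is injective. It remains to see that the deformation space of $\Phi K$ is \'etale over $N$. This is clear in the stable case. In the other case, a Luna slice at $\Phi(E_1\op E_2)$ is smooth, with coordinates $(t,x,y)\in\CC^4\times\CC\times\CC$, where $x$ and $y$ are the extension classes in the two directions. The map to $N$ is $(t,x,y)\mapsto(t,xy)$. The deformation space of $\Phi K$ is obtained by fixing $x\ne 0$, and the claim follows.
\end{proof}

\begin{lemma}\label{codim}
The obstructed sheaves of $M'$ form a subset of dimension at most two.
\end{lemma}

\begin{proof}
An obstructed bundle is mapped by $a$ to one of the finitely many fixed points of $\tau$. By Lemma \ref{inj}, the fibers of $a$ in $M'$ have dimension at most two.

Let $E\in M'$ be obstructed and not locally free. By Proposition \ref{obs}(3), the supports of $P_E$ and $R$ share a line $L$. So both $E$ and $E^\sharp$ are singular along $L$. By Propositions \ref{class} and \ref{map}, there are $E_1,E_2\in M_6$ such that
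$$f(E)=[\Phi(E_L\op E_1)],\quad c_2(E)=c_2(E_1)+[L],\quad c_2(E^\sharp)=c_2(E_2)+[L].$$
Thus $c_2(E_1)$ lies on the surface $c_2(M_6)$, and also on its image by the reflection $z\mapsto H^2-2[L]-z$. By Corollary \ref{six} and \S\ref{cubic}, the map $c_2$ embeds $M_6$, and these two surfaces are distinct. So for each $L$, the sheaf $E_1$ moves in dimension at most one. By Lemma \ref{inj}, the pair $(L,E_1)$ determines $E$.
\end{proof}

\begin{proposition}\label{embed}
The scheme $M_7$ is normal of pure dimension four. The map $a$ lifts to a closed embedding of $M_7$ in the blow-up $\widetilde J$ of $J$ along $\Sigma\sqcup\tau\Sigma$.
\end{proposition}

\begin{proof}
Every component of $M'$ has dimension at least four. By Lemma \ref{codim}, $M'$ is then a local complete intersection of dimension four, smooth in codimension one, hence normal. The map $f:M'\ra\pi^{-1}(J\setminus\Sigma)$ is proper and injective. By Lemma \ref{inj}, it is a closed embedding outside a subset of dimension at most two. Its image is therefore a divisor which is smooth in codimension one, hence normal. By Zariski's main theorem, $f$ embeds all of $M'$.

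For a smooth conic $q$, the kernels of the surjections $U^*\ra\theta_q$ form a curve contracted by $a$. So the fibers of $a$ over $\Sigma$ have positive dimension, and by symmetry so do the fibers over $\tau\Sigma$. The latter are contained in $M'$, which forces $\tau\Sigma=\Sigma'$.

We have thus embedded $M_7$ in $\widetilde J$ over $J\setminus\Sigma$. Conjugating by the involutions, we embed it over $J\setminus\tau\Sigma$. The two maps coincide with $a$ on the overlap, so they glue.
\end{proof}

\subsection{Singular points}

\begin{proposition}\label{sing}
$M_7$ is singular if and only if $X$ contains a special line, or admits a morphism $g$ onto a smooth three-dimensional quadric with $g^*\cO(1)=\cO_X(1)$.
\end{proposition}

\begin{proof}
Since $\dim M_7=4$, the singular points are the obstructed sheaves.

Let $E$ be an obstructed bundle. Then $E\simeq E^\sharp$ is globally generated, and defines a finite morphism $g:X\ra G(2,4)$. The isomorphism $H^0(E)^*=H^0(E^\sharp)\simeq H^0(E)$ is a non degenerate bilinear form, for which all the planes $g(x)$ are isotropic. Its symmetric part is zero, since no quadric surface contains a three-dimensional family of lines. So $g(X)$ is the Lagrangian Grassmannian, a smooth quadric. Conversely, given $g$, the pull-back of the spinor sequence is $0\ra E^*\ra\cO_X^{\op 4}\ra E\ra 0$, with $c_2(E)=7$. A non zero section of $E^*$ would vanish nowhere and force $c_2(E)=0$. So $E$ is stable, and $E\simeq E^\sharp$.

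Let $E$ be obstructed and not locally free. Using the involution, we may suppose that $E\in M'$. By Proposition \ref{obs}(3), $\Hom(E,\cO_L(-1))\ne 0$ for some factor $\cO_L$ of $R$. By Proposition \ref{class}(3) applied to $E^{**}$, we get $\Ext^1(\cO_{L'},\cO_L(-1))\ne 0$ for some factor $\cO_{L'}$ of $R$. If $L'\ne L$, these lines meet and $a(E)\in\Sigma$, which is excluded. So $L'=L$ and $H^0(N_L(-1))\ne 0$, that is, $L$ is special.

Conversely, let $L$ be special and let $q$ be the double conic on $L$. A general conic $q'$ meets some line $L'$, because the lines sweep out an ample divisor. Then $\Hom(E_{L'},\cO_{q'})=\Ext^1(\cO_{L'},\cO_{q'})\ne 0$. By semicontinuity, there is a non zero map $E'\ra\cO_q$ for some $E'\in M_6$. By Proposition \ref{class}(3), its composition with $\cO_q\ra\cO_L$ is surjective, so it is itself surjective. The kernel $E$ of $E'\ra\cO_L$ then maps onto $\cO_L(-1)\subset R(-1)$, and is obstructed.
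\end{proof}

\section{Higher second Chern classes}

Let $M_d^{\lf}\subset M_d$ be the open subset of vector bundles.

\subsection{Existence and dimension}
Brambilla and Faenzi construct bundles by modifications along lines \cite{BF1}. We use conics instead, because they form a smooth irreducible family on every $X$.

\begin{lemma}\label{exist}
Let $E_0\in M_5\cup M_6$ be a bundle. Let $q$ be a disjoint union of smooth conics, with $E_0|_q=\theta^{\op 2}$, where $\theta$ has degree one on each of them. The kernel $E$ of a surjection $E_0\ra\theta$ is not obstructed, and it deforms to a vector bundle. Hence, for every $d\ge 5$, the space $M_d^{\lf}$ has a component of dimension $2d-10$ whose general member satisfies $H^1(E(-1))=0$.
\end{lemma}

\begin{proof}
Since $\Ext^1(E_0,\theta)=\Ext^2(E_0,E_0)=0$, we have $\Ext^2(E_0,E)=0$. So $\Ext^2(E,E)$ injects in $\Ext^3(\theta,E)=\Hom(E,\theta(-1))^*$. A map $E\ra\theta(-1)$ vanishes on $I_qE_0$, because $N_q^*\ot E_0$ is globally generated. It then vanishes on $E/I_qE_0\simeq\theta$ as well. Thus $E$ is not obstructed.

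The vanishing of $\Ext^2(E_0,E)$ also shows that $\Ext^1(E,E)$ surjects onto $\Ext^2(\theta,E)$, hence onto the kernel of
$$\Ext^2(\theta,E_0)=H^0(\cO_q^{\op 2})\ra\Ext^2(\theta,\theta)=H^0(\cO_q).$$
So some first order deformation of $E$ induces a nowhere vanishing section of $\cExt^1(E,E_0)=\cO_q^{\op 2}$. Locally, $E$ is the cokernel of $(x,y,0):\cO\ra\cO^{\op 3}$. The deformation replaces this map by $(x+\epsilon\alpha,y+\epsilon\beta,\epsilon\gamma)$, and the induced section is $(0,\gamma|_q)$. So $\gamma$ is a unit, and a deformation with this tangent vector has locally free general member. The last assertion follows by taking general conics and using Corollary \ref{six}.
\end{proof}

\begin{proposition}\label{dim}
For $5\le d\le 13$, the restriction map from $M_d^{\lf}$ to the moduli space of stable bundles on $S$ has finite fibers, and $M_d^{\lf}$ has pure dimension $2d-10$.
\end{proposition}

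\begin{proof}
The map is defined by Lemma \ref{restrict}. Suppose that it contracts a curve. Complete this curve to a family $\cF$ of sheaves of $M_d$ over a smooth projective curve $B$. The one-dimensional part of the singular locus of any $\cF_b$ has degree at most $d-5<14$, so this locus meets $S$ in a finite set.

Let $\Gamma\subset S$ be a general curve of large degree, and let $\Gamma'\subset X$ be a general complete intersection of two surfaces of large degrees. By Lemma \ref{restrict} and the effective restriction theorem \cite[Theorem 5.2]{La}, all the $\cF_b$ restrict to stable bundles on both curves. We get two morphisms from $B$ to moduli spaces of bundles with fixed determinant. The anticanonical classes of these spaces are ample. By Grothendieck--Riemann--Roch, their degrees on $B$ are the degrees of $4c_2(\cF)-c_1(\cF)^2$ on $\Gamma\times B$ and on $\Gamma'\times B$.

The first morphism is constant, and the classes of $\Gamma$ and $\Gamma'$ are proportional. So the second morphism is constant too. But two given non isomorphic bundles $\cF_b,\cF_{b'}$ remain non isomorphic on $\Gamma'$ when the degrees are large, by the Enriques--Severi lemma. This is a contradiction.

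Since $E|_S$ is simple, the kernel of the differential of the restriction map at $E$ is $\Ext^1(E,E(-1))=\Ext^2(E,E)^*$. The differential thus has rank $2d-10$ everywhere, as noticed by Tyurin. By generic smoothness, no component has larger dimension.
\end{proof}

\subsection{Elliptic curves}

\begin{lemma}\label{inst}
If $E\in M_d^{\lf}$ and $d\le 9$, then $E(-1)$ has no cohomology.
\end{lemma}

\begin{proof}
By stability and Serre duality, it is enough to consider $H^1(E(-1))=\Ext^1(E,\cO_X)$. A non zero class gives an extension $0\ra\cO_X\ra E_3\ra E\ra 0$. It does not split on $S$, because $H^1(E(-2))=H^2(E)^*=0$. So $E_3|_S$ is stable, as we saw after (\ref{ext3}).

The bundle $E_3^*(1)$ is an extension of $\cO_X(1)$ by $E$. Since $H^2(\cO_X(-1))=0$, it lifts to an extension
$$0\ra E_3\ra E_4\ra\cO_X(1)\ra 0,\qquad E_4/\cO_X=E_3^*(1).$$
The restriction $E_4|_S$ has no subsheaf of slope at least one, since neither $\cO_S$ nor $E_3^*(1)|_S$ has one. It has no subsheaf of rank three with $c_1\ge 2$, since $\Hom(E_4|_S,\cO_S)=0$. So it is slope semistable, with $c_1=2$ and $4+\ch_2=18-d$. It is either slope stable, or an extension of two stable sheaves of rank two with $c_1=1$. In both cases (\ref{mukai}) gives $18-d\le 8$, a contradiction.
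\end{proof}

The next lemma is an instance of Mumford's argument on zero-cycles.

\begin{lemma}\label{curves}
A family of distinct integral curves of degree $e\le 13$ in $X$ has dimension at most $e$.
\end{lemma}

\begin{proof}
We may suppose the family irreducible. Let $T$ be the normalization of its closure in the Chow variety, and choose $S$ transverse to a general member. As $S$ contains no curve of degree less than $14$, intersection with $S$ defines a morphism $T\ra S^{(e)}$. It is finite, since a contracted curve would sweep out a surface meeting $S$ in a finite set. The symplectic form of $S$ induces a holomorphic two-form on a resolution of $T$. Its cohomology class is obtained, through the universal curve, from the Gysin image of $H^{2,0}(S)$ in $H^{3,1}(X)=0$. So the image of $T$ is isotropic in the smooth locus of $S^{(e)}$.
\end{proof}

A non zero section of $E\in M_d^{\lf}$ vanishes along a locally complete intersection curve $C$ of degree $d$, with $\omega_C=\cO_C$ and
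$$0\ra\cO_X\ra E\ra I_C(1)\ra 0.$$
Suppose that $d\le 9$. By Lemma \ref{inst}, $h^0(\cO_C)=1$. So $C$ is connected, and it determines $E$ and the section up to a scalar. If moreover $H^1(E)=0$, then $C$ spans a $\PP^{d-1}$, and tensoring the sequence by $E^*$ gives
\begin{equation}\label{normal}
\Ext^2(E,E)=H^2(I_C\ot E)=H^1(N_C).
\end{equation}

\begin{proposition}\label{reduced}
Let $d\le 9$, and let $E$ be general in a component of $M_d^{\lf}$. Then $H^1(E)=0$, and a general section of $E$ vanishes along a reduced curve.
\end{proposition}

\begin{proof}
Let $j=h^1(E)$, so that $h^0(E)=11-d+j\ge 2$. Over an open subset of the component, the pairs $(E,[s])$ form an irreducible variety $P$ of dimension $d+j$. Let $\sum m_iC_i$ be the cycle of the zero locus $C$ of a general pair, and let $e_i=\deg C_i$. After a generically finite base change of $P$, each $C_i$ describes an irreducible family $T_i$. By Lemma \ref{curves}, $\dim T_i\le e_i$. If $C$ is reduced, this gives $d+j\le d$, and we are done.

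Choose $S$ transverse to the $C_i$. We claim that $\dim T_i=e_i$ and that $P$ dominates $\prod T_i$. By Lemma \ref{inst}, $E$ and $E|_S$ have the same cohomology. The pair $(E|_S,[s])$ is determined by $C\cap S$ and by a point of $\PP\Ext^1(I_{C\cap S}(1),\cO_S)=\PP^j$. By Proposition \ref{dim}, the image of $P$ in the Hilbert scheme $S^{[d]}$ therefore has dimension at least $d$. The subschemes with the same cycle as $C\cap S$ form a variety of dimension $\sum e_i(m_i-1)=d-\sum e_i$ \cite{Br}. So the image of $P$ in $S^{(d)}$ has dimension at least $\sum e_i$. The map to $S^{(d)}$ factors through $\prod T_i$, which proves the claim.

Suppose that $C$ is not reduced. View $s$ as a general member of a pencil $\langle s,s'\rangle$. By stability $s\we s'\ne 0$, and it defines a hyperplane section $S_0$, which is integral. Outside the common zeros of $s$ and $s'$, the curves of the pencil are the fibers of a non constant map from $S_0$ to $\PP^1$. So $C$ has moving components, and these are reduced. It must then also have fixed components, along which $S_0$ is singular. As $C$ is connected, a fixed component $C_1$ meets a moving component $C_2$. By the claim, every member of $T_1$ meets every member of $T_2$.

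By Lemma \ref{nonnormal}, $C_1$ is a line or a conic. It is not a conic, since $T_1$ would be dense in $F(X)$, and a general conic misses $C_2$. So $T_1$ is a curve of lines, sweeping out a surface $\Xi$. Finitely many lines pass through each point, so the general member of $T_2$ lies in $\Xi$. Along our pencil $C_2$ sweeps out $S_0$, whence $S_0=\Xi$. But then $\Xi$ is singular along the general line of $T_1$, which is absurd.
\end{proof}

\begin{proposition}\label{general}
Let $X$ be general. Then $M_d^{\lf}$ is irreducible for $5\le d\le 9$, and $M_7$ is smooth.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the open subset of the Hilbert scheme of $G$ parameterizing reduced, connected, locally complete intersection curves $C$ of degree $d$ which span a $\PP^{d-1}$ and satisfy $\omega_C=\cO_C$ and $H^1(U^*|_C)=0$. Since $T_G$ is a quotient of $V\ot U^*$, we have $H^1(T_G|_C)=0$. So $\mathcal H$ is smooth of dimension $6d$, and the smooth curves are dense in it. A smooth curve of $\mathcal H$ is given by a curve of genus one, a rank two bundle of degree $d$ on it with $H^1=0$, and six sections. These data form an irreducible family, so $\mathcal H$ is irreducible.

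Let $\mathcal P\subset G(5,\we^2V^*)$ be the open set, of dimension $50$, parameterizing the smooth threefolds $X$. The pairs $C\subset X$ with $C\in\mathcal H$ form an open subset $\mathcal I$ of a Grassmann bundle over $\mathcal H$. It is smooth and irreducible, of dimension $6d+5(10-d)=d+50$.

Serre's construction maps $\mathcal I$ to the relative moduli space of bundles over $\mathcal P$. By Proposition \ref{reduced} and (\ref{noU}), the image is dense in every fiber. So the relative moduli space is irreducible, and the monodromy permutes transitively the components of the general fiber $M_d^{\lf}$. On the other hand, the sheaves of Lemma \ref{exist} with $c_2=d$ form an irreducible family of smooth points of $M_d$. The component containing them is invariant by monodromy, so it is the only component meeting $M_d^{\lf}$.

By generic smoothness of $\mathcal I\ra\mathcal P$, every curve $C\in\mathcal H$ on a general $X$ has $h^0(N_C)=d$, that is, $H^1(N_C)=0$. An obstructed bundle of $M_7$ is globally generated, so it has a section with smooth zero locus. This would contradict (\ref{normal}). As $X$ has no special line, the proof of Proposition \ref{sing} shows that $M_7$ is smooth.
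\end{proof}

\subsection{Other components}

\begin{proposition}\label{red8}
For $d\ge 8$, the space $M_d$ has a component of dimension at least $2d-6$.
\end{proposition}

\begin{proof}
We first find a stable rank two sheaf $E'$ with $c_1=1$, $c_2=d$ and $n=\chi(E'(-1))>0$. The quotient of a stable sheaf of rank at least three with $c_1=1$ by a non zero section is torsion free and stable, and passing to it increases $\chi(\,\cdot\,(-1))$ by one. By Proposition \ref{sharp}, we can take $E'=E^\sharp/\cO_X$ with $E\in M_6$ for $d=8$, and $E'=(V/U)/\cO_X^{\op 2}$ for $d=9$. On a general conic, $E'$ has a quotient line bundle of degree at most one. Passing to the kernel increases $d$ by two and does not decrease $n$.

The sheaf $E'$ moves in a family of dimension at least $1-\chi(E',E')=2d-10$. The kernels of the surjections onto the structure sheaves of $n$ general points belong to $M_d$, and they depend on $4n$ more parameters. Each kernel determines these data up to finitely many choices, because the $n$ points are isolated points of its singular locus.
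\end{proof}

\begin{proposition}\label{red10}
For $d\ge 10$, the space $M_d^{\lf}$ is disconnected.
\end{proposition}

\begin{proof}
The bundle $E(-1)$ carries a symplectic form with values in $\omega_X$. So the parity of $h^1(E(-1))$ is locally constant on $M_d^{\lf}$, by the theorem of Atiyah and Rees \cite{AR,Ke}. The value zero occurs by Lemma \ref{exist}. Suppose that $X$ contains a smooth elliptic curve of degree $d-5$. A general section of $U^*$ vanishes along an elliptic quintic disjoint from it. Serre's construction applied to the union gives a stable bundle with $h^1(E(-1))=1$.

It remains to find smooth elliptic curves of every degree at least five. Let $E_0$ be $U^*$ or a general bundle of $M_6$, and let $C$ be the zero locus of a general section. It is a smooth elliptic curve through a general point of $X$, and $H^1(N_C)=0$ by (\ref{normal}). So $C$ meets an irreducible one-parameter family of smooth conics $q$ with $N_q=\cO_q^{\op 2}$ and $E_0|_q=\theta_q^{\op 2}$. By the last condition, each of them meets $C$ in a single reduced point.

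Two general conics of this family are disjoint. Indeed, on a resolution of the surface that they sweep out, their intersection number is at most $4/14$ by the Hodge index theorem. So they could only meet at singular points of this surface. The first conic contains finitely many such points, and finitely many conics with trivial normal bundle pass through each of them.

Attach $m$ general conics $q_i$ of the family to $C$, at points $x_i$. Since $H^1(N_C)=0$ and $H^1(N_{q_i}(-x_i))=0$, the resulting nodal curve can be smoothed in $X$ \cite{HH}. This gives all the degrees $5+2m$ and $6+2m$.
\end{proof}

\section{The main result}

Recall that $\Sigma$ and $\tau\Sigma$ are two disjoint copies of the Fano surface in $J=J^7(X)$. Let $\Theta$ be the principal polarization of $J(X)$.

\begin{theorem}\label{main}
Let $X$ be any smooth prime Fano threefold of genus $8$.
\begin{enumerate}
\item The image of $c_2:M_X(2;1,7)\ra J$ is a normal irreducible divisor $D$, numerically equivalent to $2\Theta$. It is invariant by $\tau$, and has multiplicity two along $\Sigma$ and $\tau\Sigma$.
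\item The map $c_2$ identifies the scheme $M_X(2;1,7)$ with the blow-up of $D$ along $\Sigma\sqcup\tau\Sigma$. This is a normal Gorenstein fourfold, whose canonical bundle is the pull-back of the ample line bundle $\omega_D$.
\item $M_X(2;1,7)$ is smooth if and only if $X$ has no special line and no morphism of degree seven onto a smooth quadric threefold. This is the case for $X$ general.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{embed}, $M=M_7$ is a normal divisor in $\widetilde J$. We compute its canonical class in two ways.

Let $\cF$ be a universal sheaf, and $p:X\times M\ra M$ the projection. The line bundles $\omega_M$ and $\det Rp_*R\mathcal{H}om(\cF,\cF)$ agree on the smooth locus, hence everywhere. Let $B\ra M$ be a map from a smooth projective curve, with point class $\beta$. On $X\times B$, write
$$\ch(\cF)=v+\gamma+w\beta,\qquad v,w\in H^{\rm even}(X),\quad \gamma\in H^3(X)\ot H^1(B).$$
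By Grothendieck--Riemann--Roch and Serre duality,
$$K_M\cdot B=\chi(v,w)-\chi(w,v)+\int\gamma^2=\chi(v+ve^H,w)+\int\gamma^2.$$
For $c_2=7$ we have $\ch_2=0$, so that $ve^{-H}+v=v^\vee+v=4$. The first term is thus $4\chi(e^H,w)$, which is four times the degree of $\det Rp_*\cF(-1)$ on $B$. It vanishes by Proposition \ref{class}(1). Up to sign, $\gamma$ is the map $H_1(B)\ra H_1(J)=H^3(X)$ induced by $a$. Writing it in a symplectic basis of $H^3(X,\ZZ)$, we get $\int\gamma^2=\pm 2\,a^*\Theta\cdot B$, with a sign independent of $B$. Hence
\begin{equation}\label{can}
K_M\equiv\pm 2a^*\Theta .
\end{equation}

In particular $K_M$ has degree zero on the curves contracted by $a$. Since $M$ is normal, its components are disjoint. None of them is an exceptional divisor of $\widetilde J$, which is a $\PP^2$-bundle. So they are strict transforms of divisors of $J$. Two of these divisors can only meet inside $\Sigma\cup\tau\Sigma$, hence not at all, for dimension reasons. But one of them contains $\Sigma$, which meets every divisor. Therefore $M$ is irreducible. It is the strict transform of $D=a(M)$, that is, the blow-up of $D$ along $\Sigma\sqcup\tau\Sigma$. The divisor $D$ is smooth in codimension one, hence normal.

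Let $m$ be the common multiplicity of $D$ along $\Sigma$ and $\tau\Sigma$, and let $\Delta\subset\widetilde J$ be the exceptional divisor. By adjunction,
$$K_M=a^*D+(2-m)\Delta|_M.$$
There are curves in $M$ contracted by $a$, and $\Delta$ is negative on them. So $m=2$ and $\omega_M=a^*\omega_D$. As $D$ is nef, the sign in (\ref{can}) is positive, and the class $\xi=D-2\Theta$ is numerically trivial on $D$. Then $D^5=D\cdot(2\Theta)^4>0$, so $D$ is ample. Finally $\xi D^4=\xi^2D^3=0$, and the Hodge index theorem gives $\xi\equiv 0$. This proves (1) and (2).

A morphism $g$ onto a quadric threefold has degree seven exactly when $g^*\cO(1)=\cO_X(1)$. So (3) follows from Propositions \ref{sing} and \ref{general}.
\end{proof}

\begin{corollary}\label{torelli}
If $X$ and $X'$ are smooth prime Fano threefolds of genus $8$ with $M_X(2;1,7)\simeq M_{X'}(2;1,7)$, then $X\simeq X'$.
\end{corollary}

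\begin{proof}
The isomorphism induces an isomorphism $D\simeq D'$ between the projective spectra of the canonical rings. By the Grothendieck--Lefschetz theorem, $J$ is the Albanese torsor of $D$. So we get an isomorphism $\varphi:J\ra J'$. It preserves the locus over which the fibers of $c_2$ have positive dimension, which is the union of the two Fano surfaces.

Identify $J$ and $J'$ with $J^1(Y)$ and $J^1(Y')$ as in Proposition \ref{disjoint}. After composing with $\tau$ if necessary, $\varphi$ takes $F(Y)$ to $F(Y')$. By \S\ref{cubic}, it is induced by an isomorphism $g:Y\ra Y'$. The translation $\varphi^{-1}\tau'\varphi\tau$ preserves $F(Y)$, so it is trivial. This means that $c_2(g^*\cE')=c_2(\cE)$. By Druel's theorem $g^*\cE'\simeq\cE$, and the pair $(Y,\cE)$ determines $X$.
\end{proof}

\begin{theorem}\label{range}
Let $X$ be a smooth prime Fano threefold of genus $8$, and let $d\ge 5$.
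\begin{enumerate}
\item $M_X(2;1,d)$ is irreducible if and only if $d\le 7$.
\item Its open subset of vector bundles is non empty. It has pure dimension $2d-10$ for $d\le 13$, and it is disconnected for $d\ge 10$.
\item If $X$ is general, this open subset is irreducible if and only if $d\le 9$.
\end{enumerate}
\end{theorem}

\begin{proof}
The space $M_5$ is a point, and $M_6$ and $M_7$ are irreducible by Corollary \ref{six} and Theorem \ref{main}. For $d\ge 8$, Lemma \ref{exist} and Proposition \ref{red8} give two components of different dimensions. The other assertions follow from Lemma \ref{exist} and Propositions \ref{dim}, \ref{general} and \ref{red10}.
\end{proof}

\begin{thebibliography}{BLMS}

\bibitem[AR]{AR} M. F. Atiyah, E. Rees, {\it Vector bundles on projective 3-space}, Invent. Math. 35 (1976), 131--153.

\bibitem[BLMS]{BLMS} A. Bayer, M. Lahoz, E. Macr\`\i, P. Stellari, {\it Stability conditions on Kuznetsov components}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

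\bibitem[Be]{Be} A. Beauville, {\it Vector bundles on the cubic threefold}, Contemp. Math. 312 (2002), arXiv:math/0005017.

\bibitem[BS]{BS} S. Bloch, V. Srinivas, {\it Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).

\bibitem[BF1]{BF1} M. C. Brambilla, D. Faenzi, {\it Vector bundles on Fano threefolds of genus 7 and Brill--Noether loci}, arXiv:0810.3138.

\bibitem[BF2]{BF2} M. C. Brambilla, D. Faenzi, {\it Moduli spaces of rank 2 ACM bundles on prime Fano threefolds}, arXiv:0806.2265.

\bibitem[BF3]{BF3} M. C. Brambilla, D. Faenzi, {\it Rank 2 stable sheaves with odd determinant on Fano threefolds of genus 9}, arXiv:0905.1803.

\bibitem[Br]{Br} J. Brian\c con, {\it Description de $Hilb^n\,\CC\{x,y\}$}, Invent. Math. 41 (1977).

\bibitem[CFK]{CFK} C. Ciliberto, F. Flamini, A. L. Knutsen, {\it Elliptic curves, ACM bundles and Ulrich bundles on prime Fano threefolds}, Collect. Math. 75 (2024).

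\bibitem[CG]{CG} H. Clemens, P. Griffiths, {\it The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972).

\bibitem[D]{D} S. Druel, {\it Espace des modules des faisceaux de rang 2 semi-stables de classes de Chern $c_1=0$, $c_2=2$ et $c_3=0$ sur la cubique de $\PP^4$}, Int. Math. Res. Not. (2000).

\bibitem[Ha]{Ha} R. Hartshorne, {\it Stable reflexive sheaves}, Math. Ann. 254 (1980).

\bibitem[HH]{HH} R. Hartshorne, A. Hirschowitz, {\it Smoothing algebraic space curves}, Lecture Notes in Math. 1124, Springer, 1985.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, {\it The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[IM]{IM} A. Iliev, L. Manivel, {\it Pfaffian lines and vector bundles on Fano threefolds of genus 8}, arXiv:math/0504595.

\bibitem[IMa1]{IMa1} A. Iliev, D. Markushevich, {\it The Abel--Jacobi map for a cubic threefold and periods of Fano threefolds of degree 14}, arXiv:math/9910058.

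\bibitem[IMa2]{IMa2} A. Iliev, D. Markushevich, {\it Parametrization of Sing$(\Theta)$ for a Fano 3-fold of genus 7 by moduli of vector bundles}, arXiv:math/0403122.

\bibitem[IP]{IP} V. Iskovskikh, Yu. Prokhorov, {\it Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[Ke]{Ke} G. Kempf, {\it Deformations of semi-Euler characteristics}, Amer. J. Math. 114 (1992), 973--978.

\bibitem[Ku]{Ku} A. Kuznetsov, {\it Derived categories of cubic and $V_{14}$ threefolds}, arXiv:math/0303037.

\bibitem[KPS]{KPS} A. Kuznetsov, Yu. Prokhorov, C. Shramov, {\it Hilbert schemes of lines and conics and automorphism groups of Fano threefolds}, arXiv:1605.02010.

\bibitem[LMS]{LMS} M. Lahoz, E. Macr\`\i, P. Stellari, {\it Arithmetically Cohen--Macaulay bundles on cubic threefolds}, Algebr. Geom. 2 (2015).

\bibitem[La]{La} A. Langer, {\it Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004).

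\bibitem[LZ]{LZ} Z. Liu, S. Zhang, {\it A note on Bridgeland moduli spaces and moduli spaces of sheaves on $X_{14}$ and $Y_3$}, arXiv:2106.01961.

\bibitem[MT1]{MT1} D. Markushevich, A. Tikhomirov, {\it The Abel--Jacobi map of a moduli component of vector bundles on the cubic threefold}, arXiv:math/9809140.

\bibitem[MT2]{MT2} D. Markushevich, A. Tikhomirov, {\it A parametrization of the theta divisor of the quartic double solid}, arXiv:math/0212148.

\bibitem[Mu1]{Mu1} S. Mukai, {\it Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984).

\bibitem[Mu2]{Mu2} S. Mukai, {\it Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci. USA 86 (1989).

\bibitem[OG]{OG} K. O'Grady, {\it Involutions and linear systems on holomorphic symplectic manifolds}, Geom. Funct. Anal. 15 (2005).

\bibitem[PY]{PY} L. Pertusi, S. Yang, {\it Some remarks on Fano threefolds of index two and stability conditions}, Int. Math. Res. Not. (2022).

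\bibitem[Q]{Q} X. Qin, {\it Bridgeland stability of minimal instanton bundles on Fano threefolds}, arXiv:2105.14617.

\bibitem[Ty]{Ty} A. N. Tyurin, {\it The moduli spaces of vector bundles on threefolds, surfaces and curves I}, Erlangen preprint, 1990.

\end{thebibliography}

\end{document}
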